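\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Elliptic periodic orbits near ellipsoids and nondegenerate minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Ekeland's problem on elliptic closed characteristics near an arbitrary ellipsoid, by computing the least number of them that a $C^2$--close hypersurface can carry. As a consequence, every low energy level around a nondegenerate minimum of a Hamiltonian with $n\geq2$ degrees of freedom contains at least two elliptic periodic orbits, whatever the resonances. We also show that one elliptic orbit is forced by a pinching condition that is uniform over all ellipsoids, and that the best constant in this condition is doubly exponentially small in $n$.
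\end{abstract}

\section{Introduction}

Let $H$ be a $C^2$ Hamiltonian on $\R^{2n}$, $n\geq2$, with a nondegenerate minimum at the origin, and let $\omega=(\omega_1,\dots,\omega_n)$ be the frequencies of its linearization. By a theorem of Weinstein~\cite{We}, extended by Moser~\cite{Mo}, each nearby energy level contains at least $n$ periodic orbits. We ask how many periodic orbits on such a level have to be {\bfi elliptic}, that is, have all their Floquet multipliers on the unit circle. The difficulty comes from the resonances $\omega_j+\omega_l=k\omega_i$. At such a resonance two multipliers of the $i$-th linear mode with opposite Krein signs collide, and an arbitrarily small nonlinearity can push them off the circle. This can happen to all the linear modes at once.

After rescaling, the low energy levels are $C^2$--small perturbations of an ellipsoid. Our question is therefore the local case of a problem of Ekeland~\cite{E84}, who asked whether a convex energy surface can be free of elliptic orbits. Elliptic orbits are known to exist on convex hypersurfaces that are pinched with respect to a \emph{round} sphere~\cite{E86,WW}, on centrally symmetric ones~\cite{DDE}, and on those with finitely many closed characteristics~\cite{LZ,HO,CGG}. The conjecture that they always exist was recently disproved, in class $C^2$, by Shibata~\cite{Sh} for $n=2$ and by Y.~Wang~\cite{YW} for all $n$. Hu, Li, and Wu~\cite{HLW} have since prescribed their number in $\R^4$. The counterexamples are modifications of ellipsoids that are not small in $C^2$, so they leave the local problem undecided.

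Near an equilibrium, the closest works known to us are of two kinds. When the linear flow is periodic, it is a classical principle of averaging theory that nondegenerate extrema of the averaged Hamiltonian give stable periodic orbits; see for instance~\cite{YPMD}. For symmetric systems, Montaldi, Roberts, and Stewart~\cite{MRS1,MRS2} used Krein theory to find normal modes whose ellipticity is forced by their isotropy. Both ideas enter our proof. We know of no earlier result that gives even one elliptic orbit for all frequencies and all higher order terms.

We will attach to $\omega$ an explicit integer $e(\omega)$, with
\[
\max\{2,\ \dim_\Q(\Q\omega_1+\dots+\Q\omega_n)\}\leq e(\omega)\leq n,
\]
and prove that every low energy level contains at least $e(\omega)$ elliptic periodic orbits. There is no hypothesis of symmetry, nonresonance, or genericity. In class $C^2$ this bound is optimal for \emph{every} $\omega$, even when orbits of all periods are counted.

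\medskip

The proofs have four ingredients:
\begin{description}
\item[(i)] A Lyapunov--Schmidt reduction that keeps the gradient structure, after which the radial equation is solved for a parameter and a problem on a sphere remains. We use this technique in the form found in Chossat, Ortega, and Ratiu~\cite[Section 3]{COR}; see also~\cite{Mo}. Our parameter is the period.
\item[(ii)] Krein's theory of signatures~\cite[Chapter I]{E90}, together with an arithmetic selection of the periods at which no harmful collision occurs.
\item[(iii)] An induction on isotropy types that destabilizes all the short orbits except $e(\omega)$ of them.
\item[(iv)] Shibata's method for removing long elliptic orbits~\cite{Sh}, which builds on an argument of Colin, Ghiggini, and Honda~\cite{CGH} and was extended to higher dimensions in~\cite{YW}.
\end{description}

The contents are arranged in the following way.
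\begin{itemize}
\item Section~\ref{prelim} fixes the notation, defines $e(\omega)$, and collects the tools.
\item Section~\ref{main} proves Theorem~\ref{count}, which identifies $e(\omega)$ as the least number of elliptic orbits near an ellipsoid, and deduces the statement about equilibria.
\item Section~\ref{pinch} deals with the pinching condition $A\leq F''\leq(1+\delta)A$, where $A$ is any positive definite matrix. Theorem~\ref{pinching} shows that it forces an elliptic orbit when $\delta\leq 8^{-2^n}$, and that a doubly exponential decay cannot be avoided.
\item The appendix (Section~\ref{appendix}) proves the quantitative version of \textbf{(iv)} that we need.
\end{itemize}

\section{Preliminaries and setup}\label{prelim}

We regard $V=\C^n$, $n\geq2$, as a real Euclidean space. We write $J$ for multiplication by $i$ and use the symplectic form $\langle Jx,y\rangle$. For $S\subset\{1,\dots,n\}$, let $V_S$ be the space of vectors whose complex coordinates vanish outside $S$. By Williamson's theorem, a linear symplectic change of variables brings any positive definite quadratic form to
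\[
Q(x)=\tfrac12\langle Ax,x\rangle=\tfrac12\sum_j\omega_j|x_j|^2,\qquad \omega_1\geq\dots\geq\omega_n>0 .
\]

\head{Closed characteristics.} Let $\cH$ be the space of functions on $V$ that are positively homogeneous of degree two and of class $C^2$ off the origin. The word \emph{smooth} will also refer to $V\setminus\{0\}$. For a symmetric matrix $B$ put $\|B\|_A=\|A^{-1/2}BA^{-1/2}\|$. The norm $\|F\|_A=\sup_{x\neq0}\|F''(x)\|_A$ on $\cH$ is equivalent to the $C^2$ norm on the unit sphere. The vector field $J\nabla F$ is globally Lipschitz, and its flow $\varphi_F^t$ commutes with positive dilations.

If $F>0$ off the origin, the {\bfi closed characteristics} of $F$ are its periodic orbits on $\Sigma_F=\{F=1\}$. They are counted as geometric curves. The {\bfi period} is always the least one, and its positive multiples are called {\bfi return times}. If $\gamma$ has period $T$, then $\gamma$ and $\dot\gamma$ are periodic solutions of the linearized equation. They span a plane $W(t)$, which is symplectic because $\langle J\gamma,\dot\gamma\rangle=2$. Let $\xi(t)$ be its symplectic complement. The {\bfi multipliers} of $\gamma$ are the eigenvalues of $d\varphi^T_F(\gamma(0))$ on $\xi(0)$. They are those of the Poincar\'e map, so they depend only on the hypersurface. We call $\gamma$ {\bfi elliptic} if they all have modulus one, and {\bfi nondegenerate} if none is a root of unity. We call $F$ nondegenerate if all its closed characteristics are.

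We shall use three published facts.
\begin{description}
\item[(F1)] A nonconstant periodic orbit of an $L$--Lipschitz vector field on a Euclidean space has period at least $2\pi/L$~\cite{Yo}.
\item[(F2)] The nondegenerate functions are $C^\infty$--dense among the smooth positive elements of $\cH$. This is the density of nondegenerate contact forms~\cite[Appendix]{ABW}, which goes back to~\cite{Ro}.
\item[(F3)] If a compact Lie group acts on a closed manifold, the invariant functions whose critical set is a finite union of nondegenerate critical orbits are $C^\infty$--dense among the smooth invariant functions~\cite{Wa}.
\end{description}
Suppose that $F_k\to F>0$ in $C^1_{\rm loc}$, with $\|F_k\|_A$ bounded. By \textbf{(F1)}, any sequence of closed characteristics of the $F_k$ with bounded periods has a subsequence that converges to a closed characteristic of $F$, and the periods converge to one of its return times. If $F_k\to F$ in $\cH$, the linearized flows converge too, so a limit of elliptic orbits is elliptic.

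\head{The Krein form.} We extend $J$ complex linearly to the complexification $V^\C$, and extend $\langle\cdot,\cdot\rangle$ to a Hermitian product, linear in the first variable. The {\bfi Krein form} $[y,z]=-i\langle Jy,z\rangle$ is Hermitian and is preserved by real symplectic maps. A vector $y$ is {\bfi neutral} if $[y,y]=0$. For a real symmetric matrix $B$,
\begin{equation}\label{krein}
JBy=\lambda y\quad\Longrightarrow\quad\langle By,y\rangle=-i\lambda[y,y].
\end{equation}
In particular $\lambda$ is purely imaginary unless $y$ is neutral.

\head{Admissible times and the number $e(\omega)$.} For $\tau>0$ let $S(\tau)=\{j\mid\tau\omega_j\in\Z\}$. Then $V_{S(\tau)}$ is the fixed point space of $\varphi_Q^{2\pi\tau}=e^{2\pi\tau JA}$.

\begin{definition}
A number $\tau>0$ is an {\bfi admissible time} if $S(\tau)\neq\emptyset$ and, for all indices $j,l$, equal or not,
\[
\tau(\omega_j+\omega_l)\in\Z\quad\Longrightarrow\quad j,l\in S(\tau).
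\]
In that case $S(\tau)$ is an {\bfi admissible set}. We define $e(\omega)$ as the least cardinality of a set $E\subset\{1,\dots,n\}$ such that
\begin{equation}\label{cover}
|E\cap S|\geq\min\{2,|S|\}\qquad\text{for every admissible set }S.
\end{equation}
\end{definition}

\begin{lemma}\label{arith}
{\rm\textbf{(a)}} Let $\tau,\tau'$ be admissible, with $S(\tau)\cap S(\tau')\neq\emptyset$. Then $\tau\Z+\tau'\Z$ has a positive generator $\gcd(\tau,\tau')$. This is an admissible time, and its set is $S(\tau)\cap S(\tau')$.

\noindent{\rm\textbf{(b)}} If $r=\dim_\Q(\Q\omega_1+\dots+\Q\omega_n)$, then $\max\{2,r\}\leq e(\omega)\leq n$.
\end{lemma}

\noindent\textbf{Proof}\ \textbf{(a)} A common index shows that $\tau/\tau'$ is rational. For real $c$, the number $c\gcd(\tau,\tau')$ is an integer exactly when $c\tau$ and $c\tau'$ are. Apply this to $c=\omega_j$ and to $c=\omega_j+\omega_l$.

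\textbf{(b)} Write $\omega_j=\ell(a_j)$, where the vectors $a_j\in\Q^r$ span $\R^r$ and the linear form $\ell$ is injective on $\Q^r$. As $\ell(a_j)>0$, the cone generated by the $a_j$ is pointed, and so it has at least $r$ extreme rays. Take one of them and let $S$ be the set of those $j$ for which $a_j$ lies on it. Then $S$ is a commensurability class of frequencies, so $S=S(\tau)$ for some $\tau$. If $\tau(\omega_j+\omega_l)\in\Z$, then $a_j+a_l$ lies on the ray, and extremality gives $j,l\in S$. We have found $r$ disjoint admissible sets, whence $e(\omega)\geq r$. If $r=1$ the full index set is admissible, and $e(\omega)\geq2$. The upper bound is trivial.\ \ $\blacksquare$

\medskip

For example, $e(\sqrt2,\sqrt2,1,1)=4$ and $e(1+\sqrt2,\sqrt2,1)=2$. We have $e(11,5,3)=3$, since the three singletons are admissible. On the other hand $e(n,\dots,2,1)=2$, since only the full set is.

\head{Generating functions.} For $G\in\cH$ put $\phi=\varphi_G^{2\pi}$ and $m=\frac12({\rm id}+\phi)$. We call $G$ {\bfi regular} if $|m(x)-m(y)|\geq c|x-y|$ for some $c>0$. By invariance of domain, $m$ is then a homeomorphism of $V$, and it is a $C^1$ diffeomorphism of $V\setminus\{0\}$. The next lemma describes Poincar\'e's generating function in this setting.

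\begin{lemma}\label{gen}
If $G$ is regular, there is a function $g=g[G]\in\cH$ such that, with $M=d\phi(x)$,
\begin{equation}\label{cayley}
\phi(x)-x=J\nabla g(m(x)),\qquad Jg''(m(x))=2(M-I)(M+I)^{-1}.
\end{equation}
If $G_s=G+sP$ is regular for $s$ in an interval, then $\nabla g[G_s](u)$ is of class $C^1$ in $(s,u)$ for $u\neq0$, and
\begin{equation}\label{HJ}
\partial_s\,g[G_s](u)=\int_0^{2\pi}P(x(t))\,dt,\qquad x(t)=\varphi^t_{G_s}(m_s^{-1}(u)).
\end{equation}
If $\tau Q$ is regular, then $g[\tau Q](u)=\sum_j\tan(\pi\tau\omega_j)|u_j|^2$.
\end{lemma}

\noindent\textbf{Proof}\ Define $Y(m(x))=-J(\phi(x)-x)$. The map $Y$ is homogeneous of degree one, and $dY=-2J(M-I)(M+I)^{-1}$ is symmetric because $M$ is symplectic. Hence $Y$ is the gradient of
\[
g(u)=\tfrac12\langle Y(u),u\rangle=\tfrac12\langle x(2\pi)-x(0),Ju\rangle .
\]
The regularity in $(s,u)$ follows from that of the flow. Keep $u$ fixed and let $\zeta=\partial_sx$. Then $\zeta(0)=-\zeta(2\pi)$, so $\partial_sg=\langle\zeta(2\pi),Ju\rangle$. Euler's identities give $\frac{d}{dt}\langle\zeta,Jx\rangle=2P(x)$, and integration yields (\ref{HJ}). The last assertion follows from (\ref{cayley}).\ \ $\blacksquare$

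\medskip

Thus the critical points of $g$ are the fixed points of $\phi$. At such a point, the spectrum of $M$ lies on the unit circle exactly when that of $Jg''$ is purely imaginary.

\head{Changing the Hessian along an orbit.} Let $\gamma$ be a closed characteristic of a smooth function, and let $C=\{r\gamma(t)\mid r>0\}$ be its cone. The tangent planes of $C$ are the $W(t)$. On a conical neighborhood of $C$ the nearest point projection $p$ onto $C$ is smooth. We put $\nu(y)=y-p(y)$ and $\rho(y)=|\nu(y)|/|y|$. A {\bfi correction} along $\gamma$ is a smooth family of symmetric matrices $N(x)$, $x\in C$, constant along rays, with $N(x)T_xC=0$.

We use a logarithmic cutoff, as in~\cite{Sh}. Fix a smooth $\beta:\R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$, and let $\chi_\eps(\rho)=\beta(\eps\log(2\rho/\eps))$, $\chi_\eps(0)=1$. Given a smooth path of corrections $N_\sigma$, $\sigma\in[0,1]$, with $N_0=0$, we set for small $\eps$
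\[
\widetilde N(y)=N_{\chi_\eps(\rho(y))}(p(y)),\qquad P_\eps(y)=\tfrac12\langle\widetilde N(y)\nu(y),\nu(y)\rangle,
\]
and extend $P_\eps$ by zero.

\begin{lemma}\label{insert}
The function $P_\eps\in\cH$ is smooth and vanishes outside $\{\rho\leq\eps/2\}$. On $C$ we have $P_\eps=0$, $\nabla P_\eps=0$, and $P_\eps''=N_1$. Uniformly near $C$,
\[
\nabla P_\eps=\widetilde N\nu+O(\eps|\nu|),\qquad P_\eps''=\widetilde N+O(\eps).
\]
\end{lemma}

\noindent\textbf{Proof}\ The cutoff equals $1$ near $C$, so $P_\eps$ is smooth. The range of $dp$ is tangent to $C$, so $\widetilde N\,d\nu=\widetilde N$. For $|y|=1$ and $0<\rho\leq\eps$ we have $d\widetilde N=O(\eps/\rho)$ and $d^2\widetilde N=O(\eps/\rho^2)$. The claims now follow from the Leibniz rule.\ \ $\blacksquare$

\section{The least number of elliptic orbits}\label{main}

\begin{theorem}\label{count}
Let $Q$ be a positive definite quadratic form on $\R^{2n}$, $n\geq2$, with frequencies $\omega$.
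\begin{description}
\item[(i)] Every $F\in\cH$ close enough to $Q$ has at least $e(\omega)$ elliptic closed characteristics.
\item[(ii)] Every neighborhood of $Q$ in $\cH$ contains a function with exactly $e(\omega)$ elliptic closed characteristics.
\end{description}
\end{theorem}

\begin{remark}\normalfont
The orbits found in \textbf{(i)} have periods bounded in terms of $\omega$. If one of them is nondegenerate, Lemma~\ref{schur} below shows that its linearized Poincar\'e map has no neutral eigenvector. It is then strongly stable in the sense of Krein.\ \ $\blacklozenge$
\end{remark}

\begin{remark}\normalfont
The functions in \textbf{(ii)} are only shown to be of class $C^2$. Proposition~\ref{short} gives smooth functions that attain the bound up to any prescribed period. We do not claim that smooth functions attain it for all periods at once.\ \ $\blacklozenge$
\end{remark}

\noindent\textbf{Proof}\ We treat one admissible time, then combine the different times, and finally construct the examples.

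\head{The orbits attached to an admissible time.} Let $\tau_0$ be admissible and $S=S(\tau_0)$. Let $B_0$ multiply the $j$-th complex coordinate by $b_j=2\tan(\pi\tau_0\omega_j)$. Admissibility implies that the $b_j$ are finite and that $B_0$ has no pair of opposite nonzero eigenvalues. Its kernel is $V_S$. We write a symmetric matrix $B$ near $B_0$ in blocks with respect to $V=V_S\oplus V_S^\perp$, and form its Schur complement:
\[
B=\begin{pmatrix}X&R^T\\R&D\end{pmatrix},\qquad\widehat B=X-R^TD^{-1}R .
\]

\begin{lemma}\label{schur}
If $B$ is close enough to $B_0$ and $\widehat B$ is semidefinite, then no eigenvector of $JB$ with nonzero eigenvalue is neutral. In particular, the spectrum of $JB$ is purely imaginary.
\end{lemma}

\noindent\textbf{Proof}\ Suppose that along a sequence $B\to B_0$ there are neutral unit eigenvectors $y$ with eigenvalues $\lambda\neq0$. We may assume that $y\to y_0$ and $\lambda\to\lambda_0$. Split $y_0=y_++y_-$ with $Jy_\pm=\pm iy_\pm$. Neutrality gives $|y_+|=|y_-|\neq0$. Since $B_0$ commutes with $J$, we have $B_0y_\pm=\mp i\lambda_0y_\pm$. Hence $\lambda_0=0$ and $y_0\in V_S^\C$.

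So $y=(v,w)$ with $|v|\to1$ and $w\to0$. Put $z=w+D^{-1}Rv$. The equation $By=-\lambda Jy$ reads
\[
Dz=-\lambda Jw,\qquad\widehat Bv+R^Tz=-\lambda Jv .
\]
It follows that $|z|=o(|\lambda|)$ and $|\widehat Bv|=(1+o(1))|\lambda|$. By (\ref{krein}), $0=\langle By,y\rangle=\langle\widehat Bv,v\rangle+\langle Dz,z\rangle$. As $\widehat B$ is semidefinite,
\[
|\widehat Bv|^2\leq\|\widehat B\|\,|\langle\widehat Bv,v\rangle|=o(|\lambda|^2),
\]
which is a contradiction.\ \ $\blacktriangledown$

\begin{proposition}\label{one}
Let $\eta>0$ be small enough. Every $F$ sufficiently close to $Q$ has at least $\min\{2,|S|\}$ elliptic closed characteristics with a return time $2\pi\tau$, $|\tau-\tau_0|\leq\eta$. If $|S|=1$, it has only one closed characteristic with such a return time.
\end{proposition}

\noindent\textbf{Proof}\ As $(\tau,F)\to(\tau_0,Q)$, the derivative of $\varphi^{2\pi}_{\tau F}$ tends to $e^{2\pi\tau_0JA}$, uniformly on $V\setminus\{0\}$. This matrix does not have the eigenvalue $-1$. So $\tau F$ is regular, and the Hessian of $g_\tau=g[\tau F]$ is uniformly close to $B_0$.

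By the contraction principle, for every $v\in V_S$ there is a unique $w=w(v,\tau)\in V_S^\perp$ such that $\nabla g_\tau(v+w)\in V_S$. It is homogeneous of degree one in $v$, and of class $C^1$ for $v\neq0$. The reduced function $h_\tau(v)=g_\tau(v+w)$ is homogeneous of degree two, and for $v\neq0$ it satisfies
\[
\nabla h_\tau(v)=\nabla g_\tau(v+w),\qquad h_\tau''(v)=\widehat{g_\tau''}(v+w),\qquad\partial_\tau h_\tau(v)=(\partial_\tau g_\tau)(v+w)>0 .
\]
The inequality comes from (\ref{HJ}). When $F=Q$ we have $h_\tau(v)=\sum_{j\in S}\tan(\pi(\tau-\tau_0)\omega_j)|v_j|^2$. Therefore, for $F$ close to $Q$, we have $h_{\tau_0-\eta}<0<h_{\tau_0+\eta}$ on the unit sphere of $V_S$. The equation $h_\tau(v)=0$ thus defines a continuous function $\tau(v)$ on that sphere.

Let $\tau$ be the minimum or the maximum of this function, attained at $v$. Then $h_\tau$ has constant sign on $V_S$ and vanishes at $v$. So $v$ is a critical point of $h_\tau$ with semidefinite Hessian. By Lemmas~\ref{gen} and~\ref{schur}, a dilate of $v+w$ lies on an elliptic closed characteristic with return time $2\pi\tau$.

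If the minimum and the maximum differ, these two orbits are distinct. Indeed, two return times of one orbit differ by at least its period, and by \textbf{(F1)} this exceeds $4\pi\eta$ when $\eta$ is small. If they agree, every point of the sphere gives an elliptic orbit, and there are infinitely many such orbits when $|S|\geq2$.

Finally, every point of $\Sigma_F$ with a return time in the given range is a dilate of some $v+w(v,\tau(v))$ with $|v|=1$. If $|S|=1$ these dilates form a topological circle, which can contain only one closed characteristic.\ \ $\blacktriangledown$

\head{Proof of part (i).} One orbit may serve several admissible times, and we must account for this. Suppose that $F_k\to Q$ and that each $F_k$ has fewer than $e(\omega)$ elliptic closed characteristics. For each admissible set $S$ fix an admissible time $\tau_S$ with $S(\tau_S)=S$. Use Proposition~\ref{one} to select $\min\{2,|S|\}$ elliptic orbits of $F_k$ with return times tending to $2\pi\tau_S$. Let $\gamma_k^1,\dots,\gamma_k^N$ be the distinct orbits selected, so that $N<e(\omega)$, and let $I(S)$ be the set of labels of those selected for $S$. After passing to a subsequence, $N$ and the sets $I(S)$ do not depend on $k$, and the orbits and their periods converge.

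Fix a label $a$. The limit of $\gamma^a_k$ lies in $V_S$ for every $S$ with $a\in I(S)$, and the limit of the periods divides each of the corresponding numbers $2\pi\tau_S$. By Lemma~\ref{arith}, the greatest common divisor $\tau_a$ of these $\tau_S$ is admissible, and $S_a=S(\tau_a)$ is the intersection of these $S$. Moreover, $\gamma_k^a$ has a return time tending to $2\pi\tau_a$.

If $S_a=S_b=\{j\}$, then $a=b$. To see this, note that $\gcd(\tau_a,\tau_b)$ is admissible. The orbit that Proposition~\ref{one} attaches to it has return times tending to $2\pi\tau_a$ and to $2\pi\tau_b$. By the uniqueness statement, it equals both $\gamma_k^a$ and $\gamma_k^b$.

We now build a set $E$, starting from the empty set. Go through the labels, beginning with those for which $|S_a|=1$, and for each label add one new element of $S_a$ if there is any. By the previous paragraph, each label with $|S_a|=1$ adds an element. Let $S$ be admissible. If every label in $I(S)$ added an element, then (\ref{cover}) holds for $S$. If some $a\in I(S)$ did not, then $S_a\subset E\cap S$ and $|S_a|\geq2$, so (\ref{cover}) holds again. Hence $e(\omega)\leq|E|\leq N$, a contradiction.

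\head{Destabilizing the short orbits.}

\begin{proposition}\label{short}
Let $T>0$. Arbitrarily close to $Q$ there are smooth nondegenerate functions with at most $e(\omega)$ elliptic closed characteristics of period at most $T$. If $T<2\pi\tau$ for every admissible time $\tau$, there are such functions with none.
\end{proposition}

\noindent\textbf{Proof}\ Let $\T$ be the closure of the group $\{e^{tJA}\}$, and consider smooth $\T$--invariant functions $K\in\cH$. A point $x\in\Sigma_Q$ is critical for $K|_{\Sigma_Q}$ when $\nabla K(x)=K(x)Ax$. We then put $B_x=K''(x)-K(x)A$, and call $x$ \emph{unstable} if $JB_x$ has an eigenvalue off the imaginary axis. We say that $K$ is \emph{Morse} if all the critical $\T$--orbits of $K|_{\Sigma_Q}$ are nondegenerate.

If $x$ is periodic for $Q$, we write $2\pi\tau(x)$ for its period. Its $\T$--orbit is a circle. If this circle is critical, it is nondegenerate exactly when $\ker B_x$ equals $W={\rm span}(x,JAx)$. The number $\tau(x)$ depends only on which coordinates of $x$ vanish, so it takes finitely many values $\tau_1<\dots<\tau_q$. Put $\tau_0=0$.

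We construct, for $m=0,\dots,q$, a Morse function $K$ with at most $e(\omega)$ \emph{exceptional} critical orbits, such that every other critical point $x$ has the following properties.
\begin{description}
\item[(a)] The form $B_x$ takes both signs on $V_{S'}$, for every admissible set $S'$ with $x\in V_{S'}$.
\item[(b$_m$)] If $x$ is periodic and $\tau(x)\leq\tau_m$, then $x$ is unstable.
\end{description}

\emph{The initial function.} Take $E$ as in (\ref{cover}) with $|E|=e(\omega)$. If $j\notin E$ belongs to an admissible set, it belongs to a smallest one by Lemma~\ref{arith}, and that set contains two elements of $E$. Choose distinct numbers $c_1,\dots,c_n$ so that, for each such $j$, the number $c_j$ lies between the numbers of those two elements. For $K=\frac12\sum c_j\omega_j|x_j|^2$ the critical orbits are the $n$ coordinate circles. On the $j$-th circle, $B_x$ is diagonal with entries $(c_l-c_j)\omega_l$. We declare the circles with $j\in E$ exceptional. This settles the case $m=0$.

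\emph{A path of matrices.} Suppose that $K$ has been constructed for $m-1$. Let $x$ lie on a nonexceptional critical circle, with $\tau(x)=\tau_m$. Put $S=S(\tau_m)$ and $U=e^{2\pi\tau_mJA}$. The matrix $B_x$ commutes with $U$, so it preserves $V_S$ and $V_S^\perp$. We claim that there is a smooth path of symmetric matrices $N_\sigma$ that commute with $U$, vanish on $W$, start at $N_0=0$, and satisfy:
\begin{enumerate}
\item $\ker(B_x+N_\sigma)\cap V_S=W$ for all $\sigma\in[0,1]$;
\item each $B_x+N_\sigma$ takes both signs on $V_{S'}$, for every admissible $S'$ with $x\in V_{S'}$;
\item $J(B_x+N_1)$ has an eigenvalue off the imaginary axis.
\end{enumerate}
Note that every set $S'$ in the second condition comes from an admissible time that is a multiple of $\tau_m$. In particular $S'\supset S$.

Assume first that $\tau_m$ is admissible. By \textbf{(a)}, the form $B_x$ is indefinite on the symplectic complement of $W$ in $V_S$, and it is nondegenerate there. The nondegenerate forms with a given indefinite signature make up a connected open set. In Darboux coordinates, this set contains the sum of $q_1p_1$ and a form in the remaining variables, and such a form has nonzero real eigenvalues. We join $B_x$ to it within this set, keeping $W$ in the kernel and changing nothing on $V_S^\perp$.

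Assume now that $\tau_m$ is not admissible. Choose $j,l\notin S$ with $\tau_m(\omega_j+\omega_l)\in\Z$, and let $N$ be the Hessian of $z\mapsto{\rm Re}(z_jz_l)$. It commutes with $U$ and vanishes on $V_S$, and $JN$ has nonzero real eigenvalues. For large $L$, both paths $N_\sigma=\pm\sigma LN$ satisfy the first and third conditions. If the second condition is not void, it is enough to check it for the smallest admissible $S'$ with $x\in V_{S'}$. Admissibility gives $j,l\in S'$, so $N$ is indefinite on $V_{S'}$, as is $B_x$. If both paths failed, there would be $s,s'>0$ such that $B_x+sN$ and $B_x-s'N$ are semidefinite on $V_{S'}$. If their signs agreed, $B_x$ would be semidefinite there. If their signs were opposite, $N$ would be. So one of the two paths works, and the claim is proved.

\emph{The inductive step.} Since $N_\sigma$ commutes with $U$, the matrices $e^{tJA}N_\sigma e^{-tJA}$ define a path of corrections along the circle through $x$. The function $P_\eps$ of Lemma~\ref{insert} is then $\T$--invariant. Let $y$ be a critical point of $(K+P_\eps)|_{\Sigma_Q}$ with $\rho(y)\leq\eps$. By invariance we may suppose that $p(y)$ is a positive multiple of $x$. The matrix $B_y$ of the new function is $B_x+N_\sigma+O(\eps)$, with $\sigma=\chi_\eps(\rho(y))$. Also, every nonzero coordinate of $x$ is nonzero for $y$. So the second condition gives \textbf{(a)} at $y$ when $\eps$ is small.

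If $y$ is periodic, then $\tau(y)$ is a multiple of $\tau_m$. Suppose that $\tau(y)=\tau_m$. Then $\nu=\nu(y)$ lies in $V_S$ and is orthogonal to $W$. The function $G=K-K(x)Q+P_\eps$ vanishes with its gradient on the cone of the circle, and $y$ satisfies $\nabla G(y)=G(y)Ay$. By Lemma~\ref{insert}, this equation gives $(B_x+N_\sigma)\nu=O(\eps|\nu|)$. The first condition forces $\nu=0$. Hence $y=x$, which is now unstable by the third condition.

We carry out this modification at each of the finitely many nonexceptional critical circles with $\tau(x)=\tau_m$, with disjoint supports that avoid the other critical orbits. The result satisfies \textbf{(a)} and \textbf{(b$_m$)}. These properties survive $C^2$--small invariant perturbations. Indeed, a fixed small neighborhood of an exceptional orbit contains at most one critical orbit after the perturbation, by nondegeneracy. Elsewhere we use that indefiniteness and instability are open conditions, and that the sets $V_{S'}\cap\Sigma_Q$ and $\{\tau(x)\leq\tau_m\}$ are compact. So \textbf{(F3)} restores the Morse property, and the induction is complete.

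\emph{The dynamics.} Take the function $K$ obtained for $m=q$, and let $F_s=Q+sK$ with $s>0$ small. We claim that the closed characteristics of $F_s$ of period at most $T$ are dilates of critical circles. Consider points $x_k\neq0$ of period $t_k\to t_*>0$ for $F_{s_k}$, where $s_k\to0$, and put $U=e^{t_*JA}$. The flows of $Q$ and $K$ commute. So $U\psi_k(x_k)=x_k$, where $\psi_k$ is the time one map of $G_k=(t_k-t_*)Q+s_kt_kK$. The Lipschitz constant of $\psi_k-{\rm id}$ tends to zero, and $U\psi_k$ also fixes $Ux_k$. Hence $\Delta_k=Ux_k-x_k$ satisfies $(U^{-1}-I)\Delta_k=o(|\Delta_k|)$. Since $U^{-1}-I$ is invertible on the range of $U-I$, we get $\Delta_k=0$ for large $k$. Then $\psi_k(x_k)=x_k$, and \textbf{(F1)} gives $\nabla G_k(x_k)=0$. This proves the claim.

The orbit of $F_s$ through a periodic critical point $x$ has period $t=2\pi\tau(x)/(1+sK(x))$. Its monodromy is the commuting product $e^{2\pi\tau(x)JA}e^{stJB_x}$. So the orbit is not elliptic if $x$ is unstable. Moreover, $JB_x$ is invertible on the symplectic complement of $W$. For small $s$, therefore, no iterate with return time at most $T$ has the multiplier $1$.

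Finally, use \textbf{(F2)} to choose a nondegenerate $F$ very close to $F_s$. Its elliptic orbits of period at most $T$ lie near iterates of the exceptional circles. By the implicit function theorem, there is at most one for each circle.

For the last assertion of the proposition, we run the same construction with no exceptional orbits and without \textbf{(a)}. We stop at the last $m$ with $2\pi\tau_m\leq T$. None of the times treated is admissible, so \textbf{(a)} is never needed.\ \ $\blacktriangledown$

\head{Destabilizing the long orbits.} The following statement is proved in Section~\ref{appendix}.

\begin{proposition}\label{long}
There is a constant $\kappa=\kappa(\omega)>0$, equal to $\omega_3$ if $n\geq3$, with the following property. Let $F_0$ be smooth and nondegenerate, and let $T>0$ satisfy $\|F_0-Q\|_A+3n\pi/(\kappa T)\leq\frac12$. Then there is an $F\in\cH$ with
\[
\|F-F_0\|_A\leq\frac{3n\pi}{\kappa T}
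\]
whose elliptic closed characteristics are exactly the elliptic closed characteristics of $F_0$ of period at most $T$.
\end{proposition}

\noindent\textbf{Proof of part (ii).}\ Choose $T$ so that $3n\pi/(\kappa T)$ is as small as desired. Take $F_0$ from Proposition~\ref{short} and then $F$ from Proposition~\ref{long}. This function has at most $e(\omega)$ elliptic closed characteristics, and part \textbf{(i)} gives equality.\ \ $\blacksquare$

\begin{corollary}\label{equilibrium}
Let $H$ be of class $C^2$ near $0\in\R^{2n}$, $n\geq2$, with $H(0)=0$, $\nabla H(0)=0$, and $H''(0)$ positive definite with frequencies $\omega$. For every small $h>0$, the level $\{H=h\}$ contains, near the origin, at least $e(\omega)\geq2$ elliptic periodic orbits. For every $\omega$ there is such a Hamiltonian with exactly $e(\omega)$ elliptic periodic orbits on each level of a sequence $h_k\to0$.
\end{corollary}

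\noindent\textbf{Proof}\ We may assume that $H''(0)=A$. The functions $H_h(x)=H(\sqrt h\,x)/h$ tend to $Q$ in $C^2$ on compact sets. By the implicit function theorem, the equation $H_h(x/\sqrt{F_h(x)})=1$ defines functions $F_h\to Q$ in $\cH$. The level in question is $\sqrt h\,\Sigma_{F_h}$, so Theorem~\ref{count}\textbf{(i)} applies.

Next, take $F_k\to Q$ as in Theorem~\ref{count}\textbf{(ii)}. Let $b$ be a smooth function supported in $(\frac12,2)$ and equal to $1$ near $1$, and put
\[
H=Q+\sum_{k\geq1}b(4^kQ)\,(F_k-Q).
\]
The terms have disjoint supports, and the second derivatives of the $k$-th term are $O(\|F_k-Q\|_A)$. So $H$ is of class $C^2$ and $H''(0)=A$. For large $k$, its level $4^{-k}$ near the origin is $2^{-k}\Sigma_{F_k}$.\ \ $\blacksquare$

\section{Elliptic orbits under a uniform pinching hypothesis}\label{pinch}

The neighborhood in Theorem~\ref{count} depends on the ellipsoid. If we ask for only one elliptic orbit, this dependence can be removed. Let $\delta_n$ be the supremum of the numbers $\delta\geq0$ such that, for every positive definite symmetric matrix $A$ on $\R^{2n}$, every $F\in\cH$ with
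\begin{equation}\label{pinched}
A\leq F''(x)\leq(1+\delta)A\qquad(x\neq0)
\end{equation}
has an elliptic closed characteristic. When $A$ is a multiple of the identity, Ekeland's theorem~\cite{E86} allows any $\delta<1$, in every dimension. For general $A$ the behavior is very different.

\begin{theorem}\label{pinching}
If {\rm(\ref{pinched})} holds with $\delta\leq8^{-2^n}$, then $F$ has an elliptic closed characteristic. On the other hand,
\[
\delta_n\leq41\,n\,2^{-2^{\lfloor(n-1)/2\rfloor}}\qquad\text{for }n\geq7 .
\]
In particular $\delta_n>0$, and $\log\log(1/\delta_n)$ has the order of magnitude of $n$.
\end{theorem}

The problem is invariant under linear symplectic maps, so we keep $A$ in the normal form of Section~\ref{prelim}.

\subsection{An example: frequencies with no short admissible time}

Put $a_r=2^{2^r}$, and define sets of frequencies by
\[
\Lambda_0=\{1\},\qquad\Lambda_{r+1}=(a_r+1)\Lambda_r\cup\{a_r,1\}.
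\]
Thus $\Lambda_1=\{3,2,1\}$ and $\Lambda_2=\{15,10,5,4,1\}$. The set $\Lambda_r$ has $2r+1$ elements, and the largest is $a_r-1$. For $r\geq1$ it also contains $\frac23(a_r-1)$ and $\frac13(a_r-1)$.

\begin{lemma}
Every admissible time for $\Lambda_r$ is an integer.
\end{lemma}

\noindent\textbf{Proof}\ This is clear for $r=0$. Let $\tau$ be admissible for $\Lambda_{r+1}$, write $a=a_r$, and take a frequency $k$ with $\tau k\in\Z$. If $k=1$ we are done. If $k=a$, then $\tau a^2\in\Z$. Since $a^2$ is the sum of the frequencies $a^2-1$ and $1$, admissibility gives $\tau\in\Z$. If $k\in(a+1)\Lambda_r$, then $(a+1)\tau$ is admissible for $\Lambda_r$, hence an integer by induction. Since $a+1$ is the sum of the frequencies $a$ and $1$, we again get $\tau\in\Z$.\ \ $\blacksquare$

\head{Proof of the upper bound in Theorem~\ref{pinching}.} Let $r=\lfloor(n-1)/2\rfloor\geq3$. Take the frequencies $\Lambda_r$, repeating the frequency $1$ if $n$ is even. Then $\omega_3\geq(a_r-1)/3$, and $\theta=10n/(a_r-1)$ is less than $\frac12$. Apply the second assertion of Proposition~\ref{short} and then Proposition~\ref{long}, both with $T=\pi$. We obtain a function $F$ with $\|F-Q\|_A\leq\theta$ and with no elliptic closed characteristic. It satisfies $A'\leq F''\leq(1+4\theta)A'$ for $A'=(1-\theta)A$. Hence $\delta_n\leq4\theta\leq41n/a_r$.\ \ $\blacksquare$

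\subsection{A criterion for general ellipsoids}

\begin{proposition}\label{criterion}
Assume {\rm(\ref{pinched})}. Suppose that there are $\tau_0>0$ with $S(\tau_0)\neq\emptyset$, and integers $k_j$, such that
\[
0\leq\tau_0\omega_j-k_j<\tfrac12-\delta\tau_0\omega_j\qquad\text{for all }j.
\]
Then $F$ has an elliptic closed characteristic.
\end{proposition}

\noindent\textbf{Proof}\ Let $\tau\in[\tau_0/(1+\delta),\tau_0]$, and let $G$ be a convex combination of $\tau F$ and $\tau_0Q$. Then $(1-\delta)\tau_0A\leq G''\leq(1+\delta)\tau_0A$. If $R={\rm diag}(k_j)$, it follows that $\|G''-R\|\leq c$ for some $c\in[\frac14,\frac12)$. For two distinct trajectories $x,x'$ of $G$, the curve $\Delta=e^{-tJR}(x-x')$ satisfies $|\dot\Delta|\leq c|\Delta|$. Its direction turns by at most $2\pi c<\pi$ on $[0,2\pi]$, and so
\[
|\Delta(0)+\Delta(2\pi)|\geq\sin(2\pi c)\,|\Delta(0)| .
\]
Since $e^{2\pi JR}=I$, this shows that $G$ is regular.

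Euler's identity and (\ref{pinched}) give $Q\leq F\leq(1+\delta)Q$. By (\ref{HJ}),
\[
g[\tau_0F/(1+\delta)]\leq g[\tau_0Q]\leq g[\tau_0F].
\]
The minimum of the middle function on the unit sphere is zero. By continuity, there is a $\tau$ for which $g=g[\tau F]$ has minimum zero on the sphere, attained at some point $u$. Then $\nabla g(u)=0$ and $B=g''(u)\geq0$. If $JB$ had an eigenvalue off the imaginary axis, (\ref{krein}) would give $\langle By,y\rangle=0$ for its eigenvector. Then $By=0$, which is absurd. So the orbit through $u$ is periodic and elliptic.\ \ $\blacksquare$

\head{Proof of the lower bound in Theorem~\ref{pinching}.} Multiplying $F$ and $A$ by a constant, we may assume that $\omega_1=1$. Put
\[
L_1=1,\qquad L_m=\prod_{j=2}^m\lceil8/\omega_j\rceil .
\]
Let $m$ be the least index such that $m=n$ or $\omega_{m+1}\leq1/(8L_m)$. For $j<m$ we have $\lceil8/\omega_{j+1}\rceil\leq64L_j$, that is, $64L_{j+1}\leq(64L_j)^2$. Hence $64L_m\leq8^{2^n}$.

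By Dirichlet's box principle, there are integers $q\in[1,L_m]$ and $k_1=q,k_2,\dots,k_m$ with $|q\omega_j-k_j|<\omega_j/8$ for $j\leq m$. Set $k_j=0$ for $j>m$. The number $\tau_1=q+\frac18\leq2L_m$ then satisfies $0<\tau_1\omega_j-k_j\leq\frac14$ for every $j$. Let $\tau_0=\max_jk_j/\omega_j$, which lies in $[1,\tau_1]$. Then $0\leq\tau_0\omega_j-k_j\leq\frac14$ for all $j$, and one of these numbers is zero. Finally, $\delta\tau_0\omega_j\leq2L_m8^{-2^n}\leq\frac1{32}$. So Proposition~\ref{criterion} applies.\ \ $\blacksquare$

\section{Appendix}\label{appendix}

We prove Proposition~\ref{long}. The scheme is that of Shibata~\cite{Sh}: an orbit of period $T$ is destabilized at a cost $O(1/T)$ without creating orbits of comparable period, and the costs form a geometric series. Y.~Wang~\cite[Lemma 2.1]{YW} proved a sharp linear estimate in all dimensions for the Euclidean norm. We need an estimate in the norm $\|\cdot\|_A$, for perturbations that vanish on the planes $W(t)$, so we give the argument in full. Throughout this section $F$ is smooth and $\|F-Q\|_A\leq\frac12$.

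If $N$ is a correction along a closed characteristic $\gamma$ of $F$, the equation
\begin{equation}\label{linear}
\dot y=J(F''+N)(\gamma(t))\,y
\end{equation}
still has the solutions $\gamma$ and $\dot\gamma$. It therefore preserves $W(t)$ and $\xi(t)$. We denote its monodromy on $\xi(0)$ by $M(N)$.

\subsection{The linear estimate}

\begin{lemma}\label{cost}
There is a constant $\kappa=\kappa(\omega)>0$, equal to $\omega_3$ if $n\geq3$, with the following property. Let $\gamma$ be nondegenerate and elliptic, with period $T$. Then there is a smooth path of corrections with $N_0=0$ and $\|N_\sigma\|_A<(n-\frac12)\pi/(\kappa T)$, such that no $M(N_\sigma)$ has the eigenvalue $1$. Moreover, $M(N_1)$ has an eigenvalue off the unit circle, and none that is a root of unity.
\end{lemma}

\noindent\textbf{Proof}\ Call a symplectic map of $\xi(0)$ \emph{definite} if it has no neutral eigenvector. This is an open condition. We recall the basic facts of Krein theory~\cite[Chapter I]{E90}. A definite map is diagonalizable. It has eigenvectors $y_1,\dots,y_{n-1}$ with $[y_k,y_k]=1$ which, together with their conjugates, form a Krein--orthogonal basis. Their eigenvalues $e^{i\theta_k}$, $\theta_k\in(-\pi,\pi)$, depend continuously on the map, and $\theta_k+\theta_l\neq0$ for all $k,l$.

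Define a correction $\Pi$, with $\|\Pi\|_A\leq1$, by
\[
\langle\Pi(\gamma(t))y,y\rangle=\min_{w\in W(t)}\langle A(y-w),y-w\rangle .
\]
Let $M_s=M(s\Pi)$, and let $\Phi$ be the fundamental solution of (\ref{linear}) for $N=s\Pi$. Then $\partial_sM_s=M_sJ\int_0^T\Phi^T\Pi\Phi\,dt$. Consider an interval on which $M_s$ is definite. Off a discrete set of $s$, the eigenvalues and the spectral projections are analytic. We differentiate the eigenvalue equation and take the Krein product with $y_k$. With $y_k(t)=\Phi(t)y_k$, this gives
\[
\theta_k'(s)=\int_0^T\langle\Pi y_k(t),y_k(t)\rangle\,dt\geq0 .
\]

We claim that $\sum_k\langle\Pi y_k(t),y_k(t)\rangle\geq\kappa$. Any $a\in\xi(t)^\C$ is Krein--orthogonal to $W(t)$, and $A$ commutes with $J$. So
\[
[a,a]\leq\sum_k|[a,y_k(t)]|^2\leq\langle A^{-1}a,a\rangle\sum_k\langle\Pi y_k(t),y_k(t)\rangle .
\]
If $n\geq3$, the space $\{a\in V_{\{1,2,3\}}^\C\mid Ja=ia\}$ has dimension three, so it contains a nonzero $a\in\xi(t)^\C$. For this vector $[a,a]=|a|^2\geq\omega_3\langle A^{-1}a,a\rangle$, and the claim holds with $\kappa=\omega_3$. If $n=2$, note that the pairs $(\gamma,\nabla F(\gamma))$ lie in a compact subset of $\{(x,z)\mid\langle x,z\rangle=2\}$ that depends only on $\omega$. So $W(t)$ and $\xi(t)$ are uniformly transverse, and $\langle\Pi y,y\rangle\geq\kappa|y|^2\geq\kappa[y,y]$ on $\xi(t)^\C$ for some $\kappa(\omega)>0$. In both cases $\sum_k\theta_k'\geq\kappa T$.

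If $M_0$ is not definite, put $s_*=0$. Otherwise let $\theta_1(0)$ be an angle of least modulus. We suppose that it is positive; if it is negative, the same argument applies with $s$ decreasing. Let $[0,s_*)$ be the maximal interval on which $M_s$ is definite. Each $\theta_k$ stays in an interval of length $\pi$, so $s_*\leq(n-1)\pi/(\kappa T)$. The positive angles remain at least $\theta_1(0)$. For a negative angle $\theta_l$, the sum $\theta_l+\theta_1$ starts negative and never vanishes, so $\theta_l(s)<-\theta_1(0)$. Hence $1$ is not an eigenvalue of $M_s$ for $s\in[0,s_*]$.

The map $M_{s_*}$ has a neutral eigenvector $y$, with an eigenvalue of modulus one. The real and imaginary parts of $y$ span an isotropic subspace. So there is a symplectic map $D$, arbitrarily close to the identity, that multiplies $y$ by a real number greater than one. Then $M_{s_*}D$ has an eigenvalue off the circle. After a further small change of $D$, none of its eigenvalues is a root of unity. Write $D=e^{JX}|_{\xi(0)}$, where $X$ is small and symmetric and $XW(0)=0$. Let $b$ be a bump function in $(0,T)$ with integral one. Adding $\sigma b(t)\Phi(t)^{-T}X\Phi(t)^{-1}$ to $s_*\Pi$ changes the monodromy to $M_{s_*}e^{\sigma JX}$. We append this arbitrarily short path to the segment from $0$ to $s_*\Pi$, and reparametrize smoothly.\ \ $\blacksquare$

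\subsection{Absence of new orbits}

\begin{lemma}\label{blow}
Let $\gamma$ have period $T$ and cone $C$, and let $N$ be a correction along $\gamma$. Let $x_k$ be $T_k$--periodic curves that converge to $\gamma$, with $x_k(0)\notin C$ and $T_k\to\ell T$ for an integer $\ell\geq1$. Suppose that, uniformly in $t$,
\[
\dot x_k=J\nabla F(x_k)+JN(p(x_k))\nu(x_k)+o(|\nu(x_k)|).
\]
Then $1$ is an eigenvalue of $M(N)^\ell$.
\end{lemma}

\noindent\textbf{Proof}\ Let $c_k(t)=\varphi_F^t(p(x_k(0)))\in C$ and $\Delta_k=x_k-c_k$. Then $|\nu(x_k)|\leq|\Delta_k|$. The vector $\Delta_k-\nu(x_k)$ is a chord of $C$ that ends at $p(x_k)$, so its image under $N(p(x_k))$ is $O(|\Delta_k|^2)$. Thus $\Delta_k$ solves (\ref{linear}) up to an error $o(|\Delta_k|)$. By Gronwall's inequality, a subsequence of $\Delta_k/|\Delta_k(0)|$ converges to a solution $y$ of (\ref{linear}), and $y(0)$ is a unit vector orthogonal to $W(0)$. Now $\Delta_k(T_k)-\Delta_k(0)=c_k(0)-c_k(T_k)$ is a chord of $C$ whose ends tend to $\gamma(0)$. Hence $y(\ell T)-y(0)\in W(0)$. The component of $y(0)$ in $\xi(0)$ is therefore a nonzero fixed vector of $M(N)^\ell$.\ \ $\blacksquare$

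\medskip

Together with the compactness property stated after \textbf{(F3)}, this lemma has three consequences.
\begin{description}
\item[(A)] A nondegenerate closed characteristic of $F$ is not a limit of other closed characteristics of $F$ with bounded periods. In particular, if all those of period at most $T$ are nondegenerate, they are finite in number.
\item[(B)] In the latter case, let $Z$ be the union of their cones and the origin. There is an $\eta>0$ such that every $F'\in\cH$ with $\|F'-Q\|_A\leq\frac12$ and $|\nabla(F'-F)|\leq\eta\dist(\cdot,Z)$ has the same closed characteristics of period at most $T$ as $F$.
\item[(C)] Let $\gamma$, $T$, and $N_\sigma$ be as in Lemma~\ref{cost}, and let $T'<2T$. For small $\eps$, no closed characteristic of $F+P_\eps$ of period at most $T'$, other than $\gamma$, meets $\{\rho\leq\eps\}$.
\end{description}
For \textbf{(A)} and \textbf{(B)}, apply Lemma~\ref{blow} with $N=0$ to a sequence of counterexamples. In \textbf{(B)}, note that $F'$ and $F$ have the same values and gradients on $Z$.

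For \textbf{(C)}, take counterexamples $x_k$ with $\eps_k\to0$. We may assume that they converge to $\gamma$. Their periods tend to $T$, because $T'<2T$. The flows of the functions $F+P_{\eps_k}$ preserve $C$ and are uniformly bi--Lipschitz for bounded times. So the oscillation of $\log\rho$ along $x_k$ is bounded, and that of $\chi_{\eps_k}(\rho)$ is $O(\eps_k)$. Along a subsequence, $\chi_{\eps_k}(\rho(x_k))$ tends uniformly to a constant $\sigma$. By Lemmas~\ref{insert} and~\ref{blow}, $M(N_\sigma)$ has the eigenvalue $1$, contrary to Lemma~\ref{cost}.

\subsection{Proof of Proposition~\ref{long}}

Put $T_m=(3/2)^mT$. Starting from $F_0$, we construct smooth functions $F_m$ for which the set $\Gamma_m$ of closed characteristics of period at most $T_m$ consists of nondegenerate orbits. Let $Z_m$ and $\eta_m$ be given by \textbf{(B)} for $F_m$ and $T_m$, with $\eta_m\leq\eta_{m-1}$. We will arrange that:
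\begin{enumerate}
\item $F_{m+1}=F_m$ near $Z_m\setminus\{0\}$, and no orbit in $\Gamma_{m+1}\setminus\Gamma_m$ is elliptic;
\item $\|F_{m+1}-F_m\|_A\leq n\pi/(\kappa T_m)$;
\item $|\nabla(F_{m+1}-F_m)|\leq2^{-m-1}\eta_m\dist(\cdot,Z_m)$.
\end{enumerate}
The bounds in the second condition add up to $3n\pi/(\kappa T)$, so all the functions stay within $\frac12$ of $Q$.

Suppose that $F_m$ is given. By \textbf{(A)}, the set $Z_m\setminus\{0\}$ has a conical neighborhood $O$ whose closure meets no closed characteristic of period at most $T_{m+1}$ outside $\Gamma_m$. Let $b$ be a smooth function, homogeneous of degree zero, that vanishes near $Z_m\setminus\{0\}$ and equals $1$ outside $O$. Using \textbf{(F2)}, put $F'=F_m+b\,(\widetilde F-F_m)$, where $\widetilde F$ is nondegenerate and very close to $F_m$.

By compactness, an orbit of $F'$ of period at most $T_{m+1}$ that meets $\overline O$ lies in the interior of $\{b=0\}$, and hence belongs to $\Gamma_m$. The other orbits are orbits of $\widetilde F$, with the same multipliers. So the closed characteristics of $F'$ of period at most $T_{m+1}$ are nondegenerate, and finite in number. We may assume that $F'-F_m$ satisfies the second and third conditions with half the stated bounds. By \textbf{(B)}, the orbits outside $\Gamma_m$ then have period greater than $T_m$.

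To each elliptic orbit among these we apply Lemmas~\ref{cost} and~\ref{insert}. We choose $\eps$ so small that the supports are disjoint and avoid all the other orbits of period at most $T_{m+1}$. Let $F_{m+1}$ be the sum of $F'$ and these functions $P_\eps$. Since $T_{m+1}<2T_m$, statement \textbf{(C)} shows that no new orbit of period at most $T_{m+1}$ appears when they are added one at a time. The modified orbits are nondegenerate and not elliptic, so the first condition holds. For small $\eps$ we have $\|P_\eps\|_A\leq(n-\frac12)\pi/(\kappa T_m)$, and the supports are disjoint, so the second holds. The functions $P_\eps$ tend to zero in $C^1$ and are supported away from $Z_m\setminus\{0\}$, so the third holds too.

The sequence $F_m$ converges in $\cH$ to a function $F$ with $\|F-F_0\|_A\leq3n\pi/(\kappa T)$. The sets $Z_m$ increase and the numbers $\eta_m$ do not, so $|\nabla(F-F_m)|\leq\eta_m\dist(\cdot,Z_m)$ for every $m$. By \textbf{(B)}, the closed characteristics of $F$ of period at most $T_m$ are the elements of $\Gamma_m$. Along them $F''=F_m''$, so their multipliers are unchanged. The elliptic closed characteristics of $F$ are therefore the elliptic elements of $\Gamma_0$.\ \ $\blacksquare$

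\end{document}
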